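\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\F{\mathbb F_2}\def\T{\mathbb T}
\def\a{\alpha}\def\s{\sigma}\def\eps{\varepsilon}\def\w{\wedge}\def\ot{\otimes}
\def\wbar{\overline w}\def\rbar{\overline\rho}\def\oh{\widetilde o}
\def\cH{\mathcal H}\def\cN{\mathcal N}\def\cL{\mathcal L}\def\cF{\mathcal F}
\def\cE{\mathcal E}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}\def\cT{\mathcal T}
\def\sq{\operatorname{Sq}}\def\St{\operatorname{St}}\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}\def\Spin{\mathrm{Spin}}
\begin{document}

\title{Optimal immersions of orientable and Spin manifolds in infinitely many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

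\begin{abstract}
We prove that Stiefel-Whitney classes give the best Euclidean immersion of all orientable $n$-manifolds, and of all Spin $n$-manifolds, for infinitely many $n$ in every residue class modulo every power of 2. For example, suppose that $N$ is sufficiently divisible by 2, in terms of the number $\a(N)$ of its nonzero binary digits, and that $n=N+2$ or $N+3$. Then every orientable $n$-manifold immerses in $\R^{2n-\a(n)-1}$. This is one better than Cohen's theorem, and is best possible. For Spin manifolds the gain is as much as four. The proofs use the Segal conjecture and Lannes' functor $T$, and are independent of Cohen's theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Cohen \cite{Coh} proved that every $n$-manifold immerses in $\R^{2n-\a(n)}$, where $\a(n)$ is the sum of the binary digits of $n$. Hopkins asked what replaces this theorem for orientable or Spin manifolds. Davis and Wilson \cite{DW}, who record the question, studied the nonimmersions that come from Stiefel-Whitney classes, and Davis continued that work in \cite{D}. Here we supply matching immersions. Classical immersion theorems for these classes, such as those of Mahowald and Peterson \cite{MP} and Randall \cite{Ra}, improve on $2n$ by a bounded amount. To our knowledge, Cohen's bound had not been improved for either class in any dimension with $\a(n)$ large.

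Manifolds are smooth and closed, and $\wbar_i$ is the $i$th normal Stiefel-Whitney class. For $G=O$, $SO$ or $\Spin$, let $i_G(n)$ be the least codimension in which all $n$-dimensional $G$-manifolds immerse. Let $c_G(n)$ be the largest $c$ such that one of them has $\wbar_c\ne0$. Then $i_G(n)\ge c_G(n)$. Equality can fail, since $c_{SO}(4)=2$ and $CP^2$ does not immerse in $\R^6$. By \cite[Theorem 1.1, Corollary 1.4]{DW},
\begin{equation}\label{DW}
c_{SO}(n)=n-\a(n)-\eps_n,\qquad c_{\Spin}(n)\le n-\a(n)-\eps'_n.
\end{equation}
Here $\eps_n$ is 0 for $n\equiv1\pmod 4$ and is 1 otherwise. For $n\equiv1,\dots,7\pmod 8$, $\eps'_n$ is $0,1,1,3,3,4,4$, respectively. For $8\mid n$, it is 1 or 2 according as the odd part of $n$ is 1 or 3 mod 4.

Our result for orientable manifolds is as follows.

\begin{thm}\label{or}
For each $b\ge1$ there is an $r_0$, equal to $1$ if $b\le3$, with the following property. For each $r\ge r_0$ there is an $L$ such that, if $n=N+b$ with $\a(N)=r$ and $2^L\mid N$, then every orientable $n$-manifold immerses in $\R^{2n-\a(n)-\eps_n}$. This is best possible.
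\end{thm}

Thus the cases $b=2,3$ improve Cohen's theorem, optimally, in infinitely many dimensions for every value of $\a(n)\ge2$. The Spin analogue is the following.

\begin{thm}\label{spin}
For each $b\ge1$ there is an $r_0$ with the following property. For each $r\ge r_0$ there is an $L$ such that, if $n=N+b$ with $\a(N)=r$ and $2^L\mid N$, then every Spin $n$-manifold immerses in $\R^{2n-\a(n)-\eps'_n}$. This is best possible if $b\equiv4,5,6,7\pmod8$.
\end{thm}

\begin{cor}\label{dense}
For $G=SO$ and $G=\Spin$, every residue class modulo a power of $2$ contains infinitely many $n$ with $i_G(n)=c_G(n)$.
\end{cor}

These results do not settle Hopkins's question for all $n$. The dimensions that they cover have density zero, and $L$ comes from a compactness argument which gives no bound for it.

Both theorems follow from a stability theorem, which says that each high binary digit of the dimension is worth one dimension of Euclidean space.

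\begin{thm}\label{main}
Let $G=O$, $SO$ or $\Spin$, and let $0\le c\le b$ and $r\ge1$. Assume one of the following.
\begin{itemize}
\item[a.] The stable normal bundle of every $b$-dimensional $G$-manifold has geometric dimension at most $c$.
\item[b.] $c_G(b)\le c$, and $r$ exceeds a constant depending only on $b-c$.
\end{itemize}
Then there is an $L$ such that $i_G(N+b)\le N-r+c$ whenever $\a(N)=r$ and $2^L\mid N$.
\end{thm}

The obstruction to an immersion is read off from a class in a Tate spectrum, in the manner of Crabb \cite{Cr} and of Mahowald's root invariant \cite{MR}. Suppose there were counterexamples with $N$ more and more divisible by 2. James periodicity would move their obstructions to degree $b$, where they would have a limit (Section \ref{obsec}). A form of the Segal conjecture expresses such limits by $b$-manifolds $Y$ with an action of $(\Z/2)^r$ on the normal bundle (Section \ref{segsec}). The limiting obstruction is that of $Y$ multiplied by an $r$-torus (Section \ref{pf2}), and this vanishes (Section \ref{pf1}). Section \ref{exsec} provides the Spin manifolds which show that Theorem \ref{spin} is sharp.

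We first deduce the other results from Theorem \ref{main}.

\begin{proof}[Proof of Theorems \ref{or} and \ref{spin}]
Take $2^L>4b$, so that $\a(n)=r+\a(b)$, $\eps_n=\eps_b$ and $\eps'_n=\eps'_b$. Apply Theorem \ref{main}(b) with $c=b-\a(b)-\eps_b$ (resp.\ $b-\a(b)-\eps'_b$). Orientable manifolds of dimension $b\le3$ are stably parallelizable, so for them part (a) applies with $c=0$. Sharpness follows from (\ref{DW}) and Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
For $SO$ this is contained in Theorem \ref{or}. For Spin, refine the residue class so that its least nonnegative member is at least 8. Proposition \ref{exist}, with products by circles, shows that $e(n)=n-\a(n)-c_{\Spin}(n)$ is bounded above on the class. Choose $b$ in the class with $e(b)$ maximal. For the dimensions $n=N+b$ of Theorem \ref{main}(b), with $L$ large, we obtain $i_{\Spin}(n)\le n-\a(n)-e(b)\le c_{\Spin}(n)$.
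\end{proof}

\section{The obstruction to an immersion}\label{obsec}

Spectra are localized at 2, $H$ is the mod 2 Eilenberg-MacLane spectrum, and cohomology is mod 2. Group actions are meant in the Borel sense. We write $E_{\le m}$ for a Postnikov section. A spectrum has \emph{finite type} if it is connective with finitely generated homotopy groups.

Let $C$ be the group of order 2 and $\s$ its sign representation. For an elementary abelian 2-group $V$, let $\rho_V$ and $\rbar_V$ be the regular and reduced regular representations. For a $V$-spectrum $E$, put
$$E^\tau=\operatorname*{colim}_j\,(E\w S^{j\rbar_V})^{hV}.$$
For $V=C$ this is the Tate construction. If $E$ is a $C$-spectrum of finite type, then $\pi_nE^\tau$ is the inverse limit of the finite groups $\pi_n(E_{\le m})^\tau$, and we topologize it accordingly.

A space $X$ over $BO$ carries a virtual bundle $\xi$ of rank 0. For a manifold this is the normal bundle, so that $[M]\in\pi_nM^\xi$. Let $X_V$ be the Thom spectrum $X^{\xi\ot\rho_V}$, with $V$ acting trivially on $X$. The Euler class (zero section) of $\xi\ot\rbar_V$ defines
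$$\phi_V:X^\xi\to X_V^\tau.$$
This is the fiberwise Tate diagonal of \cite{NS}. We write $\phi=\phi_C$.

For a $C$-spectrum $E$, the norm cofibration of $E\w S^{k\s}$ gives
$$o_k:\pi_nE^\tau\to\pi_{n-1}(E\w S^{k\s})_{hC}.$$
The kernel consists of the classes represented by $C$-maps $S^{n-k\s}\to E$.

\begin{prop}[Hirsch, Koschorke]\label{kos}
If $n<2k$, an $n$-manifold $M$ immerses in $\R^{n+k}$ if and only if $o_k\phi[M]=0$. For any $k$, the mod $2$ Hurewicz image of $o_k\phi[M]$ vanishes if and only if $\wbar_i(M)=0$ for all $i>k$.
\end{prop}

\begin{proof}
Let $\nu$ be a normal bundle of large rank $k+j$. Under the Pontryagin-Thom construction, $o_k\phi[M]$ is the zero manifold of a generic section of $\nu\ot\s$ over $M\times RP^{j-1}$. This is Koschorke's singularity invariant. For $n<2k$ it vanishes exactly when $\nu$ has $j$ independent sections \cite[Theorem 3.7]{Ko}, and Hirsch's theorem \cite{Hi} converts these sections into an immersion. The invariant factors through a stunted projective spectrum $P_{-i}^\infty$ with $i$ odd, so localizing at 2 loses nothing. Its Hurewicz image is dual to $w_{k+j}(\nu\ot\s)=\sum_{i>k}\wbar_i\,t^{k+j-i}$, where $t=w_1(\s)$.
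\end{proof}

We need a slight refinement of $o_k$. For $E$ bounded below, $E^\tau=\Sigma\lim_j(E\w S^{-j\s})_{hC}$, and the maps in this tower are rationally null. Hence $o_k$ is the Bockstein of a natural homomorphism
$$\oh_k:\pi_nE^\tau\to\pi_n\bigl((E\w S^{k\s})_{hC};\Z/2^\infty\bigr).$$
Its target depends only on $E_{\le n-k}$, so it factors through $\pi_n(E_{\le n-k})^\tau$.

\begin{lem}\label{tors}
If $\psi$ is represented by a $C$-map $f:S^{n-k\s}\to E$ whose underlying class in $\pi_{n-k}E$ is torsion, then $\oh_k\psi=0$.
\end{lem}

\begin{proof}
We have $\oh_k\psi=f_*\oh_0(1)$, and $\pi_0(BC_+;\Z/2^\infty)$ is carried by the bottom cell. So $\oh_k\psi$ comes from an element $[f]\ot a$ of $\pi_{n-k}E\ot\Z/2^\infty$, which is zero.
\end{proof}

Let $R=S_{\le j}$ and $p=2^{j+1}$. The group of based classes $[BC,BGL_1R]$ is killed by $p$, so $R\w S^{p\s}\simeq R\w S^p$ equivariantly. This is James periodicity. The Euler class of $p\s$ thus gives a unit $t^p\in\pi_{-p}R^\tau$. If $p\mid N$, multiplication by $t^N$ identifies $\oh_{N+k}$ in degree $N+b$ with $\oh_k$ in degree $b$.

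\emph{For the rest of the proof of Theorem \ref{main}, fix $G,b,c,r$, and put $k=c-r$.} We now place all possible counterexamples in a single space. Let $I_\Z$ be the 2-local Anderson dual of the sphere. For $x\in BO$, let
$$P_x=(S^{\xi_x\ot\rho_C+k\s})_{hC},$$
and let $\cT_x$ be the connective cover of the function spectrum $F(P_x,\Sigma^bI_\Z)$. The homotopy groups of $\cT_x$ are finitely generated and vanish above degree $b-k$. Since $k<b$, the group $\pi_0\cT_x$ is finite. The spectrum $\cT_x$ depends only on $(S^{\xi_x})_{\le b-k}$. Let $Z\to BG$ be the fibration with fibers $\Omega^\infty\cT_x$.

\begin{lem}\label{univ}
Let $R=S_{\le j}$ with $j\ge b-k$, and let $2^{j+1}\mid N$ and $N>b-2k$. If $i_G(N+b)>N+k$, then there is an $x\in\pi_{N+b}Z^\xi$ such that $t^N\phi(x)\in\pi_b(R\w Z_C)^\tau$ has $\oh_k(t^N\phi(x))\ne0$.
\end{lem}

\begin{proof}
Let $M$ be a $G$-manifold which does not immerse in codimension $N+k$. By Proposition \ref{kos}, $\oh_k(t^N\phi[M])$ is a nonzero element of $\pi_b(P;\Z/2^\infty)$, where $P=\operatorname{colim}_{x\in M}P_x$. By Anderson duality it is detected by a map $P\to\Sigma^bI_\Z$. Such a map is a lift of $M\to BG$ to $Z$, and is pulled back from the tautological map for $Z$. Let $x$ be the image of $[M]$.
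\end{proof}

\section{The Segal conjecture}\label{segsec}

Let $V$ have rank $r$, and let $t_\chi\in H^1(BV)$ be the Euler class of a character $\chi$. Let $\Lambda$ be $H^*(BV)$ with the nonzero $t_\chi$ inverted, so that $\pi_{-i}H^\tau=\Lambda^i$. For a $V$-spectrum $E$ of finite type, put
$$\Phi(E)=\Sigma^r\lim_j\bigl((E\w S^{-j\rbar_V})_{hV}\bigr)^\wedge_2,\qquad \cH(E)=\Lambda\ot_{H^*BV}H^*(E_{hV}).$$
The groups $\pi_n\Phi(E)$ are profinite, and there are natural products $\Phi(E')\w E^\tau\to\Phi(E'\w E)$. We use the following known facts, where $A$ is the Steenrod algebra.

\begin{itemize}
\item[i.] An Adams spectral sequence converges from $\operatorname{Ext}_A(\Sigma^r\cH(E),\F)$ to $\pi_*\Phi(E)$ (\cite{CMP}, \cite{LNR}). So if $\cH(E)$ is flat over $A$, then $\pi_*\Phi(E)$ is dual to $\Sigma^r\F\ot_A\cH(E)$.
\item[ii.] $\Phi(S)$ is a wedge of $2^{\binom r2}$ completed 0-spheres. If $\St=\pi_0\Phi(S)$, then $\St/2$ is dual to $\F\ot_A\Lambda$, which lies in degree $-r$. This follows from (i) and \cite[Theorem 1.1]{AGM}.
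\item[iii.] The desuspended Singer construction $\mathcal R$ is a colimit-preserving functor on $A$-modules with $\mathcal R(H^*Y)=H^*(D_2Y)[t^{-1}]$, where $D_2Y=(Y\w Y)_{hC}$. It preserves flatness, and $\F\ot_A\mathcal RM\cong\Sigma^{-1}\F\ot_AM$ (\cite[Theorem 1.3 and \S2]{AGM}, \cite{LNR}).
\item[iv.] Lannes' functor $T_V$ is exact and commutes with sums and suspension. Call a space \emph{2-finite} if it has finitely many components and finitely many nontrivial homotopy groups, all finite 2-groups. For such $X$, we have $T_VH^*X=H^*(X^{hV})$, where $X^{hV}=\operatorname{Map}(BV,X)$ (\cite{La}, \cite{Mo}).
\item[v.] Every injective unstable module is a sum of summands of modules $H^*(BV')\ot F$ with $F$ finite \cite{LS}.
\end{itemize}

Tensor products with $\St$ are taken over the 2-adic integers. For $U\subset V$ and a $U$-spectrum $E$, let $\cN E=\cN_U^VE$ be the norm, and let $\cN:E^\tau\to(\cN E)^\tau$ be the multiplicative diagonal of \cite{HHR}. For $U=0$ we read $E^\tau$ as $E^\wedge_2$.

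The functor $\Phi$ kills spectra induced from proper subgroups, so $E\mapsto\Phi(\cN E)$ is exact. It also preserves Postnikov limits, because in a given degree each stage of the tower depends on only a Postnikov section of $E$. The case $U=0$ of the next result is part of the Segal conjecture for smash powers; compare \cite{LNR} and \cite{BR}.

\begin{prop}\label{normprop}
If $|U|\le2$ and $E$ is a $U$-spectrum of finite type, then $u\ot\psi\mapsto u\cdot\cN\psi$ is a topological isomorphism $\St\ot\pi_nE^\tau\to\pi_n\Phi(\cN_U^VE)$.
\end{prop}

\begin{proof}
Suppose that $V=V'\times C$ with $U\subset V'$, and put $E'=\cN_U^{V'}E\w S^{-j\rbar_{V'}}$. The map $(E'\w E')_{hV}\to D_2(E'_{hV'})$ is pulled back from $BV\to B(V'\wr C)$. This is a composite of $r-1$ double coverings. Their classes are pulled back from transfers from $V'\times V'$, and so are killed by the Euler class $t$ of $V/V'$. After $t$ is inverted, the Gysin sequences are therefore short exact. Passing to the colimit over $j$, we find that $\cH(\cN_U^VE)$ has a filtration with $2^{r-1}$ quotients, each isomorphic to $\mathcal R\cH(\cN_U^{V'}E)$.

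If $H^*E$ is free over $A$ and the action is trivial, it follows from (iii) by induction that $\cH(\cN E)$ is flat. For $E=H$ it also follows, using (i), that the two groups in the proposition have the same finite order.

Still for $E=H$, the map in degree 0 is injective, since its composite with the multiplication $\cN H\to H$ is the Hurewicz map $\St/2\to\pi_0\Phi(H)$. If $U=C$, multiplication by the unit $\cN(t)$ carries this injectivity to all degrees. So the result holds for $H$. By exactness and Postnikov limits it holds for $E/2$, and hence for $E$. The map is a continuous bijection of compact groups, so it is a homeomorphism.
\end{proof}

Let $\cL$ be a local system of spectra of finite type on a space $X$. Write $X^{\cL}$ for its colimit, and let $\cN\cL=\cN_0^V\cL$ fiberwise. A point $f\in X^{hV}$ is a homotopy fixed point of the trivial action on $X$. The fiber of $\cN\cL$ over it is canonically the norm of $\cL_{f(*)}$, since $(X^V)^{hV}=X$. The diagonals of these fibers assemble to a map
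$$\Psi:(X^{hV})^{\cL}\to(X^{\cN\cL})^\tau.$$

\begin{prop}\label{lannes}
If $X$ is $2$-finite, then $u\ot y\mapsto u\cdot\Psi(y)$ is an isomorphism
$$\St\ot\pi_n\bigl((X^{hV})^{\cL}\bigr)^\wedge_2\to\pi_n\Phi(X^{\cN\cL}).$$
\end{prop}

\begin{proof}
Both sides come from exact functors of $\cL$ which preserve Postnikov limits. Since the fundamental groups of $X$ are 2-groups, we may assume that $\cL$ is the constant system $H$.

Let $K=\cH(\cN H)$, which is flat. For an unstable module $M$, define
$$\cF(M)=\Sigma^r\F\ot_A(M\ot K),\qquad\widehat\cF(M)^i=\cF(M/M^{>i})^i.$$
The functor $\cF$ is exact, and $\cF(\F)$ lies in degree 0, so $\widehat\cF(M)=M\ot\cF(\F)$. The unit $M\to T_VM\ot H^*BV$ and the $H^*BV$-module structure of $K$ give a natural map
$$\gamma:\cF(M)\to\widehat\cF(T_VM).$$
For $M=H^*X$, this is dual to the map in the proposition. That follows from (i) and (iv) on restricting to finite subcomplexes of $X^{hV}$. Both functors are exact and commute with sums and suspension. By (v), it suffices to prove that $\gamma$ is an isomorphism for $M=H^*BV'=\F[x_1,\dots,x_s]$.

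We use the method of invariants from \cite{AGM}. The group $\Gamma=\operatorname{Hom}(V,V')$ acts on $M\ot\Lambda$ by translations $x_i\mapsto x_i+t_\chi$. As the nonzero $t_\chi$ are units, $M\ot\Lambda$ is a $\Gamma$-Galois extension of the polynomial $\Lambda$-algebra on the classes $\prod_\chi(x_i+t_\chi)$. The localized cohomology of a norm is $\Lambda$-free on the norms of a basis. Hence $M\ot K$ is free over $\F[\Gamma]$, and its invariants are the flat module $\cH(\cN(BV'_+\w H))$.

The module $T_VM=\prod_\Gamma M$ is also free over $\F[\Gamma]$, and $\gamma$ is equivariant. Filter both sides by the powers of the augmentation ideal of $\F[\Gamma]$. The associated graded map is a sum of copies of
$$\Sigma^r\F\ot_A(M\ot K)^\Gamma\to\widehat\cF(M).$$
This is dual to the isomorphism of Proposition \ref{normprop} for $U=0$ and $E=BV'_+\w H$.
\end{proof}

We apply this to $Z$. A \emph{$V$-cycle} $(Y,f)$ consists of a $b$-manifold $Y$, a splitting $\bigoplus_\chi\xi_\chi$ of its rank 0 normal bundle into virtual bundles, and a lift $f:BV\times Y\to Z$ of the bundle $\bigoplus\xi_\chi\ot\chi$. In particular, $Y$ is a $G$-manifold. The fixed part of $(\bigoplus\xi_\chi\ot\chi)\ot\rho_V$ is $\bigoplus\xi_\chi$. The fundamental class of $Y$, followed by the Euler class of the complement of this fixed part and then by $f$, gives the element $\Psi(Y,f)\in\pi_bZ_V^\tau$.

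\begin{prop}\label{density}
The classes $u\cdot\Psi(Y,f)$, for $u\in\St$ and $V$-cycles $(Y,f)$, generate a dense subgroup of $\pi_b\Phi(Z_V)$.
\end{prop}

\begin{proof}
Let $\{B_j\}$ be a tower of connected 2-finite infinite loop spaces which is the pro-2 completion of $BO$. After reindexing, the local systems $\cL_j=(S^\xi)_{\le j}$ are pulled back compatibly from the $B_j$, while $\cT$ and the fibration $BG\to BO$ are pulled back from $B_0$. Define the 2-finite space $Z_j$ over $B_j$ as we defined $Z$, but with $\cT/2^j$ in place of $\cT$. By the Serre spectral sequence, $H^*Z=\operatorname{colim}H^*Z_j$. So Proposition \ref{lannes} gives
$$\pi_b\Phi(Z_V)=\St\ot\lim_jQ_j,\qquad Q_j=\pi_b\bigl((Z_j^{hV})^{\cL_j}\bigr)^\wedge_2.$$

Let $\Pi=\Z^{2^r-1}$ record the ranks of the $\xi_\chi$ with $\chi\ne1$. Bordism classes of $V$-cycles with ranks $\lambda\in\Pi$ form $\pi_b(\cZ_\lambda^\xi)$, where $\cZ_\lambda$ fibers over $\prod_\chi BO$ with fiber the space of lifts over $BV$. By the Atiyah-Segal theorem \cite{AS}, $\lim\pi_0B_j^{hV}=\Pi^\wedge_2$, and the components of the $B_j^{hV}$ containing $\lambda$ form the pro-2 completion of $\prod_\chi BO$.

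The homotopy groups of $\cT^{hV}$ are finitely generated, and are finite in degrees $\le0$. So the spaces $\Omega^\infty(\cT^{hV}/2^j)$ form the pro-2 completion of $\Omega^\infty\cT^{hV}$. Comparing Serre spectral sequences again, we see that $\pi_b(\cZ^\xi_\lambda)$ is dense in $\lim_jQ_{j,\lambda}$. Here $Q_{j,\lambda}$ is the summand of $Q_j$ belonging to the component of $\lambda$.

It remains to treat all $\lambda$ at once. Fix $j\ge b$ and a finite quotient $Q$ of $Q_j$. For $m\ge j$, let $Q(m,\lambda)$ be the image of $Q_{m,\lambda}$ in $Q$. The image of $\lim Q_m$ lies in $\sum_\lambda Q(m,\lambda)$ for every $m$, since $\Pi$ is dense in $\Pi^\wedge_2$.

If $\lambda'\in\Pi$ is trivial in $\pi_0B_j^{hV}$, then translation by $\lambda'$ is a self-equivalence of $B_m^{hV}$ over $B_j^{hV}$. It lifts to $Z_m^{hV}$, over $Z_j^{hV}$, because $Z_m\to B_m$ is pulled back from $B_j$. Thus $Q(m,\lambda+\lambda')=Q(m,\lambda)$, and the sum may be restricted to a finite set of $\lambda$ independent of $m$. For each of these, $Q(m,\lambda)$ is the image of $\pi_b(\cZ^\xi_\lambda)$ when $m$ is large.
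\end{proof}

\section{Proof of Theorem \ref{main}, I}\label{pf1}

In this section we attach a class in $\pi_bZ_C^\tau$ to each $V$-cycle, and show that it is unobstructed.

Identify $V$ with the 2-torsion of the torus $\T=(S^1)^r$, on which $C$ acts by conjugation. Each character $\chi$ of $V$ extends to a product $\widetilde\chi$ of distinct coordinates $z_i$ of $\T$. This is a two-dimensional real representation of $\T\rtimes C$ whose restriction to $V\times C$ is $\chi\ot\rho_C$. Given a $V$-cycle, put $\zeta=\bigoplus\xi_\chi\ot\widetilde\chi$. Then $Y^\zeta=Y_C$ as a $C$-spectrum, and $(Y^\zeta)_{hV}=(BV\times Y)_C$.

The invariant framing of $\T/V$ identifies its tangent bundle with $r\s$. It gives the $C$-equivariant transfer
$$\tr_\T:S^{r\s}\w Y^\zeta\to(\T/V)_+\w Y^\zeta\simeq(\T_+\w Y^\zeta)_{hV}\to(Y^\zeta)_{hV}.$$
Smashing with $S^{r\s}$ does not change a Tate construction, so we may define
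$$\theta(Y,f)=f_*\tr_\T\phi[Y]\in\pi_bZ_C^\tau.$$
Under the Thom isomorphism, $\tr_\T$ is multiplication by a class in $H_r(BV;\Z)$. So the underlying map of $\tr_\T$ is rationally null. The same is true of the transfer for any factor of $\T$ of positive dimension.

\begin{prop}\label{toral}
Under either hypothesis of Theorem \ref{main}, $\oh_k\theta(Y,f)=0$ for every $V$-cycle.
\end{prop}

\begin{proof}[Proof under hypothesis (a)]
The class $\phi[Y]$ is represented by a map $S^{b-c\s}\to Y_C$. So $\theta(Y,f)$ is represented by a map $S^{b-k\s}\to Z_C$ whose underlying class is torsion. Apply Lemma \ref{tors}.
\end{proof}

Hypothesis (b) requires two lemmas.

\begin{lem}\label{EM}
Given $e$, for all large $s$ the transfer $S^0\to\Sigma^{-s}B(\Z/2)^s_+$ of an $s$-torus extends over the $e$-skeleton of $H$.
\end{lem}

\begin{proof}
The transfer of a circle is the sum of the generators of $\pi_1(\Sigma^\infty RP^\infty)$ and $\pi_1(S)$. It therefore extends over $RP^\infty$, by means of the identity and the Kahn-Priddy map. So it suffices to treat the bottom cell of $W_s=(\Sigma^{-1}RP^\infty)^{\w s}$.

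For $m$ large, the bottom class of $H^*W_m$ generates a copy of $A$ through degree $m$. Filter the $m$th tensor power of $H^*W_m$ using this submodule. Each quotient either has a free tensor factor in that range, or begins in degree at least $m$. Thus $H^*W_s$ is free below degree $m$ for $s\ge m^2$, and in that range $W_s$ is a wedge of suspensions of $H$.
\end{proof}

\begin{lem}\label{ramsey}
Given $s$ and $e$, the following holds for all large $r$. For any virtual representation $\zeta_0=\sum n_\chi\widetilde\chi$ of dimension $0$, some $s$-dimensional subtorus of $\T$ acts trivially on $(S^{\zeta_0})_{\le e}$.
\end{lem}

\begin{proof}
Write $\zeta_0=\sum a_P\prod_{i\in P}(z_i-1)$, summed over nonempty sets $P$ of indices. Fix a large $m$. By Ramsey's theorem, for large $r$ there is a set of $4^ms$ indices on which $a_P$ mod $2^m$ depends only on $|P|$ whenever $|P|<m$. Divide this set into $s$ blocks of size $4^m$. Take the subtorus on which the coordinates in each block are equal and all other coordinates are 1.

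Since $2^m$ divides $\binom{4^m}{j}$ for $0<j<m$, the restriction of $\zeta_0$ lies in $2^mI+I^m$, where $I$ is the augmentation ideal of the representation ring. The action is classified by a map from the classifying space of the subtorus to $BSL_1(S_{\le e})$, which is 2-finite. This map is additive in $\zeta_0$. It is null on $I^m$ if $2m>e+1$, and on $2^mI$ if $m$ is large in terms of $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toral} under hypothesis (b)]
We may assume that $Y$ is connected. Put $d=b-c$ and $s_0=0$. For $1\le l\le d$, choose $r_l$ so that Lemma \ref{EM} holds for $s=r_l$ and $e=d+s_{l-1}+1$, and put $s_l=s_{l-1}+r_l$. By Lemma \ref{ramsey}, if $r$ is large in terms of $d$, we can write
$$\T=\T_1\times\cdots\times\T_d\times\T',\qquad\dim\T_l=r_l,\quad\dim\T'\ge1,$$
with $\T_1\times\cdots\times\T_d$ acting trivially on a fiber of $S^\zeta$ through degree $d+s_d+1$. Let $V_l$ be the 2-torsion of $\T_1\times\cdots\times\T_l$, and let
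$$\cE_l=(Y^\zeta\w S^{(c-s_l)\s})_{h(V_l\times C)}.$$
The transfer for $\T_l$ maps $\cE_{l-1}$ to $\cE_l$. We claim that $o=o_c\phi[Y]\in\pi_{b-1}\cE_0$ dies in $\cE_d$.

Each $\cE_l$ is the colimit of a local system on $\cY=Y\times BC$. Through degree $b+1$ its fiber is $\Sigma^{c-s_l}(BV_l)_+$, and on fibers $\cE_{l-1}\to\cE_l$ is the smash product with the map of Lemma \ref{EM}.

Let $\cY^p$ be the $p$-skeleton of $\cY$, together with a set of $(p+1)$-cells whose boundaries form a basis of the mod 2 boundaries. Let $\cE^p_l$ be the part of $\cE_l$ over $\cY^p$. The homology of $\cY^p$ injects into that of $\cY$, so by the Thom isomorphism the homology of $\cE_l^p$ injects into that of $\cE_l$. The relative homology $H_*(\cY^p,\cY^{p-1})$ has a basis of $p$-cells. These cells identify $\cE_l^p/\cE_l^{p-1}$ with a wedge of $p$-fold suspensions of the fiber, compatibly as $l$ varies.

For dimensional reasons, $o$ comes from $\cE_0^{d-1}$. Its Hurewicz image is zero by Proposition \ref{kos}. Suppose that its image in $\cE_{l-1}$ comes from $v\in\pi_{b-1}\cE_{l-1}^p$. Then $v$ has zero Hurewicz image, and so does its image $\bar v$ in $W=\cE_{l-1}^p/\cE_{l-1}^{p-1}$. The spectrum $W$ has no cells below dimension $c-s_{l-1}$. Hence $\bar v$ dies in the smash product of $W$ with the $(d+s_{l-1}+1)$-skeleton of $H$. By the choice of $r_l$, it dies in $\cE_l^p/\cE_l^{p-1}$. Thus the image of $v$ comes from $\cE_l^{p-1}$. After $d$ steps we reach $\cE_d^{-1}=0$, which proves the claim.

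Consequently the transfer of $\phi[Y]$ along $\T_1\times\cdots\times\T_d$ is represented by a $C$-map out of $S^{b-(c-s_d)\s}$. Apply the transfer along $\T'$, and then Lemma \ref{tors}.
\end{proof}

\section{Proof of Theorem \ref{main}, II}\label{pf2}

We first show that $\theta(Y,f)$ is obtained from $\Psi(Y,f)$ by a continuous operator.

For $g\in V$ and $U=\langle g\rangle$, the diagonal of $Z$ gives a $V$-map $\Delta_g:Z_V\to\cN_U^VZ_U$. Follow it by the inverse of the isomorphism in Proposition \ref{normprop}, and, if $g=0$, by $\phi$. We obtain a continuous map
$$\res_g:\pi_b\Phi(Z_V)\to\St\ot\pi_bZ_C^\tau.$$
Let $g^*(Y,f)$ be the $C$-cycle obtained by restricting along the homomorphism $C\to V$ with image $U$. By transitivity of diagonals,
$$\res_g(u\cdot\Psi(Y,f))=u\ot\Psi(g^*(Y,f)).$$

A \emph{sign function} $\kappa$ assigns $\pm1$ to each character of $V$, and $+1$ to the trivial one. It acts on $\rho_V=\bigoplus\chi$, and hence on $Z_V$. It also acts on $V$-cycles, by multiplying the summand $\xi_\chi$ of the normal bundle by $\kappa(\chi)$. An automorphism of a bundle preserves the zero section, so
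\begin{equation}\label{signs}
\kappa\,\Psi(Y,f)=\Psi(\kappa(Y,f)),\qquad \kappa\,\phi_V=\phi_V.
\end{equation}

\begin{lem}\label{D}
There are sign functions $\kappa_g$ and signs $\pm$ such that $D=\sum_{g\in V}\pm\res_g\kappa_g$ satisfies $D(u\cdot\Psi(Y,f))=u\ot\theta(Y,f)$ for all $u$ and $(Y,f)$. Hence $(1\ot\oh_k)D=0$.
\end{lem}

\begin{proof}
In the Tate construction, the fundamental class of $\T/V$ is a signed sum of its $2^r$ fixed points. These are represented by the elements $z\in\{1,i\}^r$. For each $g\in V$, exactly one of them satisfies $\bar z=gz$.

The map $Y^\zeta\to(Y^\zeta)_{hV}$ defined by this point is a composite of two maps. The first is translation by $z$, which is an equivariant isomorphism from $\zeta$ with its standard $C$-action to $\zeta$ with $C$ acting through the graph of $g$. The second is induced by the inclusion of that graph in $V\times C$.

On $\xi_\chi\ot\widetilde\chi$, translation is multiplication by a power of $i$, and it is the identity for trivial $\chi$. On the fixed parts it therefore agrees with the standard identification up to a sign $\kappa_g(\chi)$. The nonfixed parts contribute only their Euler classes. So this fixed point contributes $\pm\Psi(g^*\kappa_g(Y,f))$ to $\theta(Y,f)$. This proves the formula. The last statement follows by continuity from Propositions \ref{density} and \ref{toral}.
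\end{proof}

The hypothesis $\a(N)=r$ enters through the following power sum, of a kind familiar from the work of Carlitz. For $g\in V$, put
$$\beta_g=\sum_{\chi(g)=-1}t_\chi^{-1}\in\Lambda^{-1}.$$
Then $\beta_g$ is additive in $g$. For $g\ne0$, taking the logarithmic derivative of the additive polynomial $\prod_{\chi(g)=1}(x+t_\chi)$ gives
\begin{equation}\label{beta}
\beta_g=\prod_{\chi(g)=1,\ \chi\ne1}t_\chi\Big/\prod_{\chi(g)=-1}t_\chi.
\end{equation}
By the formula for the Evens norm, $\beta_g^{-1}$ is the image of $t$ under the composite $H^\tau\to(\cN_{\langle g\rangle}^VH)^\tau\to H^\tau$, which goes from the group $\langle g\rangle$ to the group $V$.

Let $g_1,\dots,g_r$ be a basis of $V$, with dual classes $t_1,\dots,t_r$. Expand elements of $\Lambda$ as iterated Laurent series with $t_1\ll\cdots\ll t_r$.

\begin{lem}\label{power}
If $\a(N)=r$, then $\delta_N=\sum_g\beta_g^N$ is nonzero.
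\end{lem}

\begin{proof}
Let $N=\sum_{j=1}^r2^{a_j}$. Expand $\beta_g^N=\prod_j\beta_g^{2^{a_j}}$ by additivity, and sum over $g$. A term survives only if it involves all of the $\beta_{g_i}$, so $\delta_N=\det(\beta_{g_i}^{2^{a_j}})$. By (\ref{beta}), the leading monomial of $\beta_{g_i}$ is $t_i^{-2^{i-1}}\prod_{l<i}t_l^{2^{l-1}}$. These monomials are multiplicatively independent, so the $\beta_{g_i}$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no $L$ exists. By Lemma \ref{univ}, there are integers $j_i\to\infty$ and $N_i$, with $\a(N_i)=r$ and $p_i=2^{j_i+1}$ dividing $N_i$, and classes $x_i\in\pi_{N_i+b}Z^\xi$, such that
$$\psi_i=t^{N_i}\phi(x_i)\in\pi_b(R_i\w Z_C)^\tau\quad\text{has}\quad\oh_k\psi_i\ne0.$$
Here $R_i=S_{\le j_i}$.

Give $R_i$ the trivial $V$-action. The leading monomial of $\delta_{N_i}$ is a $p_i$th power. So its inverse lifts to a class $\mu_i\in\pi_{-N_i}R_i^\tau$, a monomial in the periodicity units. For $g\ne0$, let $n_{g,i}\in\pi_{-N_i}R_i^\tau$ be the norm of $t^{N_i}$ from $\langle g\rangle$ to $V$. It is a unit, and its image in $\Lambda$ is $\beta_g^{-N_i}$.

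Let $\operatorname{Res}:\Lambda\to\F$ be the coefficient of $(t_1\cdots t_r)^{-1}$. It vanishes on the image of every $\sq^j$ with $j>0$, since these act termwise and never hit $t^{-1}$ in one variable. By fact (ii) of Section \ref{segsec}, $\operatorname{Res}$ is the reduction of some $u\in\St$.

In a given degree, each stage of the tower defining $\Phi$, and each Postnikov section, is unchanged by smashing with $R_i$ when $i$ is large. By compactness, we may pass to a subsequence for which the following limits exist:
\begin{align*}
\psi&=\lim\psi_i\in\pi_bZ_C^\tau,\\
y&=\lim u\cdot\mu_i\phi_V(x_i)\in\pi_b\Phi(Z_V),\\
s_g&=\lim u\cdot\mu_in_{g,i}^{-1}\in\St\qquad(g\ne0).
\end{align*}
Then $\oh_k\psi\ne0$. We now compute $Dy$. By (\ref{signs}), $\kappa_gy=y$ for all $g$.

The class $\Delta_0\phi_V(x_i)=\cN x_i$ factors through $(S^{(N_i+b)\rho_V})^\tau$. The connectivity of this sphere tends to infinity. So the contribution of $x_i$ to any given stage of the tower vanishes for large $i$, and $\res_0y=0$.

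For $g\ne0$ we have $\Delta_g\phi_V(x_i)=\cN\phi(x_i)$, and therefore
$$\Delta_g\bigl(\mu_i\phi_V(x_i)\bigr)=\mu_in_{g,i}^{-1}\,\cN\psi_i.$$
At a given stage of the tower, the product of this class with $u$ depends on $\psi_i$ only through its image in a fixed finite group $\pi_b((Z_C)_{\le m})^\tau$. For large $i$ that image equals the image of $\psi$. Passing to the limit gives $\Delta_gy=s_g\cdot\cN\psi$, that is, $\res_gy=s_g\ot\psi$. Hence
$$Dy=s\ot\psi,\qquad s=\sum_{g\ne0}\pm s_g.$$

The reduction of $s$ mod 2 is the functional $\lambda\mapsto\lim\operatorname{Res}(\mu_i\delta_{N_i}\lambda)$ on $\Lambda^{-r}$. The series $\mu_i\delta_{N_i}$ has constant term 1, so this functional is nonzero on $(t_1\cdots t_r)^{-1}$. Thus $s$ is part of a basis of the free module $\St$, and $(1\ot\oh_k)Dy=s\ot\oh_k\psi\ne0$. This contradicts Lemma \ref{D}.
\end{proof}

\section{Existence of manifolds}\label{exsec}

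The following result, with products by circles, shows that the Spin inequality in (\ref{DW}) is an equality for $n\equiv4,5,6,7\pmod8$. For $m=2^e\ge2$, Davis \cite{D} gives explicit examples.

\begin{prop}\label{exist}
For $m\ge1$, there is a Spin manifold of dimension $n=8m+4$ with $\wbar_{8m-\a(m)}\ne0$.
\end{prop}

\begin{proof}
Put $q=\a(m)+4$. Let $\iota$ be the fundamental class of $K=K(\Z/2,q)$, and let $\chi$ now denote the antiautomorphism of $A$. By \cite[Theorem 1.2(b)]{DW}, it suffices to find an element of $ko_n(K)$ on which $\chi\sq^{n-q}\iota$ is nonzero.

Write $8m=\sum_{j\ge3}e_j2^j$ in binary. The operation $\chi\sq^{n-q}$ is the sum of all Milnor basis elements of its degree. By the proof of \cite[Theorem 1.3(c)]{DW}, the only one that has excess at most $q$ and is not in $\sq^1A+\sq^2A$ is $\sq(0,0,e_3,e_4,\dots)$.

Let $\omega=\sq(3,1)$, the top class of the subalgebra $A_1$ generated by $\sq^1$ and $\sq^2$. It satisfies $\omega\sq^1=\omega\sq^2=0$ and $\chi\omega=\omega$. Milnor's product formula gives
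$$\omega\,\chi\sq^{n-q}\iota=\sq(3,1,e_3,e_4,\dots)\iota,$$
which is nonzero because the excess is $q$. Choose $h\in H_{n+6}(K)$ on which this class is nonzero.

A finite complex with cohomology $A_1$ becomes $H$ after smashing with $ko$. Collapsing it to its top cell gives a map $H\to\Sigma^6ko$ whose composite with $\Sigma^6ko\to\Sigma^6H$ is $\omega$. The image of $h$ in $ko_n(K)$ is the required element.
\end{proof}

For $m=1$, the calculation reads $\sq^5\sq^1\sq^4\sq^2\sq^1\iota_5=(\sq^3\sq^1\iota_5)^2\ne0$. It gives $c_{\Spin}(12)=7$, whereas \cite{DW} and \cite{D} list the value 6. Our theorems use the proposition only for large $m$.

\end{document}
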